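\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsthm, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\deff}{\emph}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dep}{dep}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}}

\title{A Sharp Threshold for Approximating the Subdivision Rips Bifiltration}
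\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The subdivision Rips bifiltration is the multicover bifiltration of an
  abstract finite metric space. It is robust to outliers but exponentially
  large. We determine, for every class of metric spaces closed under subspaces
  and every factor $c$, whether it has $c$-approximations of subexponential
  size. The only obstruction is an octahedron: $t$ pairs of points, each more
  than $cr$ apart, with all other distances at most $r$. If $t$ is unbounded in
  the class, approximations need exponential size, and no bounded number of
  samples determines the persistent homology approximately. If $t$ is bounded,
  skeleta of size $n^{O(t\log n)}$ suffice, as do $(t/\delta)^{O(1)}$ samples
  for a density error $\delta$. For classes whose balls have bounded
  fat-shattering dimension, the size jumps from exponential to polynomial at a
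  single value of $c$. This value is $1$ for planar and all minor-free graph
  metrics, and $2^{\max(1/p,\,1-1/p)}$ for $L_p$.
\end{abstract}

\maketitle

\section{Introduction}

We ask for which metric spaces the multicover bifiltration can be made small.
For a finite metric space $(X,\partial)$, a scale $r\geq 0$ and an order
$k\geq 1$, let $\SR(r,k)$ be the order complex of the poset
\begin{equation*}
  P(r,k)\coloneqq\{\sigma\subset X \mid \diam\sigma\leq r \text{ and } \abs{\sigma}\geq k\}.
\end{equation*}
These complexes grow with $r$, shrink with $k$, and form the \deff{subdivision
  Rips bifiltration}~\cite{SheehyNerve}. Up to homotopy, $\SR(r,k)$ is the set
of points covered by at least $k$ balls of radius $r/2$ around an isometric copy
of $X$ in $(\R^{\abs{X}},\ell^{\infty})$.

This bifiltration is robust to outliers~\cite{BL}, but exact models of it can
need exponential size even in the plane~\cite{LMnerve}. One therefore looks for
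a \deff{$c$-approximation}: a simplicial bifiltration $M$ with maps
\begin{equation*}
  \SR(r,k)\longrightarrow M(r,k)\longrightarrow \SR(cr,k)
\end{equation*}
that form an interleaving up to weak equivalence (\cref{def:approximation}). Two
extreme cases are understood. In bounded doubling dimension every $c>1$ can be
achieved in linear size, by a theorem of Alonso~\cite{Alonso}. Over all metric
spaces, $c=2$ can be achieved with skeleta of polynomial size and every $c<2$
needs exponential size, by a theorem of Lesnick and McCabe~\cite{LMnerve}. Road
networks, for example, fall under neither case.

We treat all classes at once. A \deff{class} $\cC$ is a collection of finite
metric spaces that is closed under subspaces and contains a space with two
points.

\begin{definition}\label{def:octahedron}
  Let $c\geq 1$. A \deff{$c$-octahedron} at scale $r$ is a set of pairs
  $\{x_1,y_1\},\dots,\{x_t,y_t\}$ such that $\partial(x_i,y_i)>cr$ for all $i$,
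  and points of different pairs are at distance at most $r$. We write $t_c(X)$
  for the largest number of pairs of a $c$-octahedron in $X$, at any scale, and
  set
  \begin{equation*}
    t_c(\cC)\coloneqq\sup_{X\in\cC}t_c(X),\qquad
    \theta(\cC)\coloneqq\inf\{c\geq 1\mid t_c(\cC)<\infty\}.
  \end{equation*}
\end{definition}

The triangle inequality gives $t_2(X)\leq 1$, so the \deff{threshold}
$\theta(\cC)$ lies in $[1,2]$. Large octahedra are a known obstruction to small
approximations~\cite{LMnerve}. Our main result says that they are the only
source of exponential size. Its last part concerns \deff{tame} classes, those in
which balls cannot shatter large sets with a fixed margin (\cref{def:tame}).

\begin{theorem}\label{thm:size}
  Let $\cC$ be a class, $c\geq 1$ and $t\coloneqq t_c(\cC)$.
  \begin{enumerate}[(i)]
    \item If $t=\infty$, then for every even $n$ there is an $n$-point space in
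          $\cC$ all of whose $c$-approximations have at least $2^{n/2}$
          vertices.
    \item If $t<\infty$, then every $n$-point space in $\cC$ has a
          $c$-approximation whose $m$-skeleton has $n^{O((m+1)t\log n)}$
          simplices, for all $m$.
    \item If $\cC$ is tame and $c>\theta(\cC)$, the bound improves to
          $n^{O(m+1)}$, with a constant that depends on $\cC$ and $c$.
  \end{enumerate}
  The skeleta can be computed deterministically within the same bounds.
\end{theorem}

The same number decides whether the persistent homology can be learned from a
sample. Here $X$ carries a probability measure and the order $k$ is replaced by
a mass threshold; see \cref{sec:samples} for the definitions.

\begin{theorem}\label{thm:samples}
  Let $\cC$ be a class, $c\geq 1$, $t\coloneqq t_c(\cC)$ and $0<\delta<1/4$.
  Estimating subdivision Rips homology on $\cC$, up to a factor $c$ in scale and
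  an error $\delta$ in mass, requires at least $\sqrt{2t/3}$ samples. If
  $t<\infty$, then $(t/\delta)^{O(1)}$ samples suffice, independently of the
  number of points of the space.
\end{theorem}

So $t_c$ plays the role for subdivision Rips that the VC dimension plays for
classification. It is often easy to bound, and in \cref{sec:examples} we obtain
the following.

\begin{corollary}\label{cor:examples}
  \leavevmode
  \begin{enumerate}[(i)]
    \item Subsets of edge-weighted graphs that exclude a fixed minor have
          $(1+\epsilon)$-approximations with skeleta of polynomial size, for
          every $\epsilon>0$. The polynomial is in the number of points of the
          subset. Linear size is impossible, already for planar graphs.
    \item For $1\leq p<\infty$, subsets of $L_p$, and hence of $(\R^d,\ell^p)$
          with $d$ unrestricted, have $c$-approximations with skeleta of
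          polynomial size if $c>2^{\max(1/p,\,1-1/p)}$. They need exponential
          size if $c<2^{\max(1/p,\,1-1/p)}$.
  \end{enumerate}
\end{corollary}

To prove the size bounds we put every set of diameter at most $r$ inside one of
few \deff{containers} of diameter at most $cr$, and take the nerve of the
containers. Without a packing bound there is no small net from which to build
them. Instead we use the following observation: passing to the common neighbours
of a far pair removes one pair from the largest octahedron.

One gap remains. For classes that are not tame we do not know whether the
quasi-polynomial bound can be made polynomial. We show that containers cannot do
this (\cref{prop:tight}), but we have no such lower bound for arbitrary
approximations. Also, the exponents in \cref{thm:size}(iii) are large, and we
make no claim of practicality.

\subsection{Motivation and related work}

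The usual Rips filtration can be changed completely by one outlier. Blumberg and
Lesnick~\cite{BL} proved that subdivision Rips, in contrast, is $1$-Lipschitz
for the Gromov--Prohorov distance. Lesnick and McCabe~\cite{LMnerve} then asked
when it has exact or approximate models with skeleta of polynomial size.
\cref{thm:size} answers the approximate question for tame classes, at all
factors other than the threshold itself. It answers it up to a logarithm in the
exponent for all classes and all factors.

\runin{Sparsification} Linear-size approximations go back to
Sheehy~\cite{SheehyLinear} and Cavanna, Jahanseir and Sheehy~\cite{CJS}. They
were extended to bounded order $k$ by Buchet, Dornelas and Kerber~\cite{BDK},
and to all orders by Alonso~\cite{Alonso}. For subdivision Rips, Alonso's bound
improved a polynomial bound of Lesnick and McCabe~\cite{LMdoubling}. All of
these rest on packing arguments. We know of no published subexponential
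approximation of subdivision Rips with $c<2$ that works without one. In bounded
doubling dimension, Alonso's bound remains much better than ours.

\runin{General metric spaces} The factor $2$ is due to Lesnick and
McCabe~\cite{LMnerve} and to Hellmer and Spali\'nski~\cite{HS}. It appears as
$\sqrt2$ in the symmetric convention of~\cite{LMnerve}. The octahedral lower
bound and the use of a nerve of large simplices are both from~\cite{LMnerve}; we
include their short proofs. McCabe~\cite{McCabe} gave related lower bounds for
the Rips filtration. Kolbe and Mayr~\cite{KM} showed that boundedly many samples
suffice for spaces of bounded diameter and doubling dimension, and asked which
geometric properties make persistence easy to approximate.

\runin{Cliques and learning theory} The case $c=1$ is classical: graphs with no
large induced octahedron have polynomially many maximal cliques~\cite{BY,FHT}.
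This does not help for $c>1$, since the graphs of single scales may still
contain large octahedra. Pairs at a distance between $r$ and $cr$ behave like
the undefined values of a partial concept class, and \cref{thm:quasi} adapts the
disambiguation argument of Alon, Hanneke, Holzman and Moran~\cite{AHHM}.
\cref{thm:poly} uses the minimax and majority technique of Moran and
Yehudayoff~\cite{MY}, see also~\cite{HKS}, inside an induction on octahedra. A
similar pair of bounds for covering numbers of function classes is
in~\cite{AMMSW}. \cref{lem:cleaning} is related to results on large cliques in
dense graphs without induced squares~\cite{GHS}, and \cref{lem:transfer} uses
standard tools from graph limits~\cite{FK,Lovasz}.

\section{Containers}

In this section $X$ has $n\geq 2$ points, and $c\geq 1$ and $r\geq 0$ are fixed.
Two points form a \deff{far pair} if their distance exceeds $cr$.

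\begin{definition}
  A \deff{family of $c$-containers} at scale $r$ is a family of subsets of $X$,
  none containing a far pair, such that each subset of diameter at most $r$ lies
  in one of them.
\end{definition}

At scale $0$ the singletons form such a family, so we assume $r>0$.

\subsection{Counting octahedra}

\begin{theorem}\label{thm:quasi}
  If $t_c(X)\leq t$, there is a family of $c$-containers at scale $r$ with at
  most $(n+1)^{2t\log_2 n}$ members.
\end{theorem}
\begin{proof}
  For $\sigma\subset X$, let $U_\sigma$ be the set of points within distance $r$
  of all points of $\sigma$. Let $\omega(\sigma)$ be the number of $c$-octahedra
  at scale $r$ inside $U_\sigma$, counting the empty one. Then
  $1\leq\omega(\sigma)\leq\bigl(\binom n2+1\bigr)^t\leq n^{2t}$. Define
  \begin{equation*}
    T_\sigma\coloneqq\bigl\{x\in U_\sigma \bigm| \omega(\sigma\cup\{x\})>\tfrac12\omega(\sigma)\bigr\}.
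  \end{equation*}

  We claim that $T_\sigma$ has no far pair. Let $x,y\in U_\sigma$ be a far pair.
  If an octahedron lies in both $U_{\sigma\cup\{x\}}$ and $U_{\sigma\cup\{y\}}$,
  then adding the pair $\{x,y\}$ to it gives an octahedron in $U_\sigma$. The
  new octahedron lies in neither of the two sets, as $\partial(x,y)>r$, and it
  determines the old one. So the octahedra in neither set are at least as many
  as those in both, and
  \begin{equation*}
    \omega(\sigma\cup\{x\})+\omega(\sigma\cup\{y\})\leq\omega(\sigma).
  \end{equation*}
  Hence $x$ and $y$ are not both in $T_\sigma$.

  Now let $S$ have diameter at most $r$, so that $S\subset U_\sigma$ for every
  $\sigma\subset S$. Start with $\sigma=\varnothing$ and, as long as
  $S\not\subset T_\sigma$, add a point of $S\setminus T_\sigma$ to $\sigma$.
  Each step divides $\omega(\sigma)$ by at least $2$, so there are at most
  $2t\log_2 n$ steps. The sets $T_\sigma$ with $\abs{\sigma}\leq 2t\log_2 n$
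  therefore form the required family.
\end{proof}

\subsection{Tame classes}

\begin{definition}\label{def:tame}
  A subset $A\subset X$ is \deff{$\gamma$-shattered} if there is a $\rho>0$ with
  the following property. For every $B\subset A$, some $y\in X$ has
  $\partial(y,a)\leq\rho$ for all $a\in B$ and $\partial(y,a)>(1+\gamma)\rho$
  for all $a\in A\setminus B$. A class is \deff{tame} if, for each $\gamma>0$,
  the $\gamma$-shattered subsets of its spaces have bounded size.
\end{definition}

We recall the uniform convergence theorem of Alon, Ben-David, Cesa-Bianchi and
Haussler~\cite{ABCH}. A finite family of functions $X\to[0,1]$
\deff{$\beta$-separates} $A\subset X$ if there is a level $\alpha$ such that,
for each $B\subset A$, some function of the family is at most $\alpha-\beta$ on
$B$ and at least $\alpha+\beta$ on $A\setminus B$. The theorem says that for
every $\eta>0$ there is a $\beta>0$, and for every $v$ an integer $q$, with the
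following property. If no set of more than $v$ points is $\beta$-separated, then
for any probability measure on $X$, with probability at least $3/4$, a sample of
$q$ independent points estimates the means of all the functions within $\eta$.

\begin{lemma}\label{lem:uniform}
  Let $\cC$ be tame and $\gamma>0$. There is a $q$ such that the following holds
  for all $X\in\cC$, all $\rho>0$ and all probability measures $\nu$ on $X$. With
  probability at least $3/4$, the empirical measure $\hat\nu$ of $q$ independent
  samples satisfies, for every $y\in X$,
  \begin{align*}
    \nu\{\partial(y,\cdot)>(1+\gamma)\rho\}&\leq\hat\nu\{\partial(y,\cdot)>\rho\}+\tfrac1{20},\\
    \hat\nu\{\partial(y,\cdot)>(1+\gamma)\rho\}&\leq\nu\{\partial(y,\cdot)>\rho\}+\tfrac1{20}.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $f_y(x)$ be $(\partial(y,x)-\rho)/(\gamma\rho)$, truncated to $[0,1]$. It
  lies between the indicator functions of the two events. Suppose that these
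  functions $\beta$-separate a non-empty set $A$ at level $\alpha$. Then the
  distances in question are either at most
  $\rho'\coloneqq(1+\gamma(\alpha-\beta))\rho$ or at least
  $\rho'+2\beta\gamma\rho$, and $\rho\leq\rho'\leq(1+\gamma)\rho$. So $A$ is
  $\frac{\beta\gamma}{1+\gamma}$-shattered and has bounded size. Apply the
  theorem above with $\eta=1/20$.
\end{proof}

\begin{theorem}\label{thm:poly}
  Let $\cC$ be tame and $c>\theta(\cC)$. There is a constant $a$ such that every
  $n$-point space in $\cC$ has, at every scale, a family of at most $n^a$
  $c$-containers.
\end{theorem}
\begin{proof}
  Choose $\gamma>0$ with $c'\coloneqq c/(1+\gamma)^2>\theta(\cC)$, and take $q$
  from \cref{lem:uniform}. Write $r_1\coloneqq(1+\gamma)r$ and
  $r_2\coloneqq(1+\gamma)^2r$, so that $cr=c'r_2$. The \deff{rank} of
  $U\subset X$ is the largest number of pairs of a $c'$-octahedron at scale
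  $r_2$ in $U$. It is at most $t_{c'}(\cC)<\infty$, and it is zero exactly when
  $U$ has no far pair. For a far pair $e=(y,y')$ in $U$, let
  \begin{equation*}
    U_e\coloneqq\{z\in U\mid\partial(z,y)\leq r_2\text{ and }\partial(z,y')\leq r_2\}.
  \end{equation*}
  Every such octahedron in $U_e$ extends by $e$, so $U_e$ has smaller rank than
  $U$.

  We define a family $\cT(U)$ of subsets of $U$ by induction on the rank. In
  rank zero, $\cT(U)\coloneqq\{U\}$. Otherwise $\cT(U)$ consists of:
  \begin{enumerate}[(a)]
    \item the sets $\{z\in U\mid\partial(z,s_i)\leq r\text{ for all }i\}$, with
          $s_1,\dots,s_q\in U$, that contain no far pair;
    \item for all far pairs $e_1,\dots,e_q$ in $U$ and all
          $T_i\in\cT(U_{e_i})$, the set of points that lie in $T_i$ for more
          than $q/2$ indices $i$.
  \end{enumerate}
  Two points of a set of type (b) lie in a common $T_i$, so no member of
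  $\cT(U)$ contains a far pair. In rank at most $j$ we have
  $\abs{\cT(U)}\leq n^{a_j}$, where $a_0=0$ and $a_j=q(a_{j-1}+2)+1$.

  It remains to show that each non-empty $S\subset U$ of diameter at most $r$
  lies in a member of $\cT(U)$. We may assume that $U$ has positive rank. Say
  that $s\in S$ \deff{rejects} a far pair of $U$ if $s$ is at distance more than
  $r_1$ from one of its two points. By the minimax theorem, one of the following
  two cases occurs.

  \emph{There is a distribution $\nu$ on $S$ under which every far pair is
    rejected with probability at least $1/8$.} Then every far pair has a point
  $y$ with $\nu\{\partial(y,\cdot)>r_1\}\geq 1/16$. By \cref{lem:uniform} with
  $\rho=r$, there are $s_1,\dots,s_q\in S$ such that each such $y$ is at
  distance more than $r$ from some $s_i$. The corresponding set in (a) has no
  far pair, and it contains $S$.

  \emph{There is a distribution on far pairs $(y,y')$ that every $s\in S$
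    rejects with probability at most $1/8$.} Draw $e_1,\dots,e_q$ from it, and
  apply \cref{lem:uniform} with $\rho=r_1$ to the laws of $y$ and of $y'$. With
  probability at least $1/2$ both conclusions hold. Then, for each $s\in S$, the
  fraction of indices $i$ with $s\notin U_{e_i}$ is at most
  $2(\frac18+\frac1{20})<\frac12$. By induction there are $T_i\in\cT(U_{e_i})$
  with $S\cap U_{e_i}\subset T_i$. The corresponding set in (b) contains $S$.

  Thus $\cT(X)$ is the required family.
\end{proof}

The scales $r$ and $r_2$ stay the same throughout the induction. No error
accumulates, and this is why the theorem holds all the way down to the
threshold.

\section{An equivalent simplicial bifiltration}

Two diagrams of spaces are \deff{weakly equivalent} if they are joined by a
zigzag of natural transformations that are homotopy equivalences at each index.

\begin{definition}\label{def:approximation}
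  A simplicial bifiltration $M$ is a \deff{$c$-approximation} of $\SR$ if, after
  replacing both by weakly equivalent diagrams, there are natural maps
  $\SR(r,k)\to M(r,k)$ and $M(r,k)\to\SR(cr,k)$ whose two composites are
  structure maps.
\end{definition}

We allow weights, which we need in \cref{sec:samples}. Let $\mu$ be a measure on
$X$, and let $\cT(r)$ be families of subsets of $X$ that increase with $r$. For
$\kappa>0$, define a simplicial complex and a poset by
\begin{align*}
  K(r,\kappa)&\coloneqq\bigl\{\varnothing\neq\tau\subset\cT(r)\bigm|\mu\bigl(\textstyle\bigcap_{T\in\tau}T\bigr)\geq\kappa\bigr\},\\
  P_{\cT}(r,\kappa)&\coloneqq\{\sigma\subset X\mid\mu(\sigma)\geq\kappa\text{ and }\sigma\subset T\text{ for some }T\in\cT(r)\}.
\end{align*}

\begin{lemma}\label{lem:nerve}
  The bifiltration $K$ is weakly equivalent to the order complex of $P_{\cT}$.
\end{lemma}
\begin{proof}
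  The map $\tau\mapsto\bigcap_{T\in\tau}T$, from the face poset of $K(r,\kappa)$
  to $P_{\cT}(r,\kappa)$, reverses the order and commutes with the inclusions.
  The preimage of the elements above $\sigma$ has the maximum
  $\{T\in\cT(r)\mid\sigma\subset T\}$, so its order complex is contractible.
  Quillen's theorem A~\cite[Proposition 1.6]{Quillen} says that a map of finite
  posets with this property induces a homotopy equivalence. Finally, a complex
  is naturally homeomorphic to its barycentric subdivision.
\end{proof}

\begin{proposition}\label{prop:model}
  Suppose that an $n$-point space has a family of at most $b$ $c$-containers at
  each scale. Then it has a $c$-approximation with at most $n^2b$ vertices, in
  which each simplex has a single critical grade.
\end{proposition}
\begin{proof}
  Choose a family at each of the at most $n^2$ scales that occur as distances,
  including $0$. Let $\cT(r)$ be the union of those chosen at scales up to $r$,
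  and let $\mu$ be the counting measure. The diameter of a set is one of these
  scales, so
  \begin{equation*}
    P(r,k)\subset P_{\cT}(r,k)\subset P(cr,k).
  \end{equation*}
  By \cref{lem:nerve}, $K$ is a $c$-approximation. A simplex $\tau$ is born at
  the first scale at which all its vertices are present, and at the order
  $\abs{\bigcap_{T\in\tau}T}$.
\end{proof}

\section{Size}

\subsection{Number of simplices}

\begin{proof}[Proof of the size bounds in \cref{thm:size}]
  Parts (ii) and (iii) follow from \cref{prop:model} with \cref{thm:quasi} and
  \cref{thm:poly}, since a complex with $v$ vertices has at most $v^{m+1}$
  simplices of dimension at most $m$.

  For (i), let $Y\in\cC$ consist of the points of a $c$-octahedron with $j=n/2$
  pairs, at scale $r$. The posets $P(r,j)$ and $P(cr,j)$ of $Y$ coincide. Their
  elements are the $2^j$ \deff{transversals}, the sets with one point from each
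  pair, and no two of these are comparable. So $H_0\SR(r,j)\to H_0\SR(cr,j)$ has
  rank $2^j$. For a $c$-approximation $M$ it factors through $H_0M(r,j)$, and
  hence $M(r,j)$ has at least $2^j$ vertices.
\end{proof}

\subsection{Number of containers}

Without tameness, \cref{thm:quasi} is essentially optimal.

\begin{proposition}\label{prop:tight}
  There is a class with $t_{\sqrt2}(\cC)=1$ in which, for every $c<2$, some
  $n$-point spaces need $n^{(\log n)^{1-o(1)}}$ $c$-containers.
\end{proposition}
\begin{proof}
  By~\cite{AHHM}, there is a set $\mathcal H$ of partial functions
  $\{1,\dots,\ell\}\to\{0,1\}$ with two properties. On no two indices do all
  four patterns of values occur, and at least $\ell^{(\log\ell)^{1-o(1)}}$ total
  functions are needed to extend all members of $\mathcal H$.

  Take the $2\ell$ points $(i,b)$, with $b\in\{0,1\}$. Put $(i,0)$ and $(i,1)$ at
  distance $2$. For $i\neq i'$, put $(i,b)$ and $(i',b')$ at distance $1$ if some
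  $h\in\mathcal H$ has $h(i)=b$ and $h(i')=b'$, and at distance $\sqrt2$
  otherwise. This is a metric. Let $\cC$ consist of these spaces and their
  subspaces.

  A $\sqrt2$-octahedron with two pairs would have distances $2$ inside the pairs
  and $1$ between them, and would exhibit all four patterns. On the other hand,
  the graph of each $h\in\mathcal H$ has diameter at most $1$, and a set of
  diameter less than $2$ lies in the graph of a total function. So a family of
  $c$-containers at scale $1$ extends all of $\mathcal H$.
\end{proof}

\section{Computation}

Both constructions use only the matrix of distances. For \cref{thm:quasi}, we
list the at most $n^{2t}$ octahedra at scale $r$. Each number $\omega(\sigma)$,
and so each set $T_\sigma$, is then found in time $n^{O(t)}$.

For \cref{thm:poly}, we follow the definition of $\cT(U)$. The recursion has
depth at most $t_{c'}(\cC)$, each call makes at most $n^2$ further calls, and
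the sets in (a) and (b) are enumerated directly. The minimax theorem and the
random samples appear only in the analysis. The time is polynomial in $n$.

Finally, we go through the sets of at most $m+1$ containers and compute their
grades as in \cref{prop:model}. This completes the proof of \cref{thm:size}.

\section{Estimation from samples}\label{sec:samples}

Let $\mu$ be a probability measure on $X$, and fix a field of coefficients. For
$\kappa>0$, let $H_\mu(r,\kappa)$ be the homology, in all degrees, of the order
complex of
\begin{equation*}
  \{\sigma\subset X\mid\diam\sigma\leq r\text{ and }\mu(\sigma)\geq\kappa\}.
\end{equation*}
For $\kappa\leq 0$, this space and all the others below are taken to be a point.
Identities between maps into a point are automatic, so we only check those whose
target has $\kappa>0$.

\begin{definition}
  A graded persistence module $M$ is a \deff{$(c,\delta)$-estimate} of $H_\mu$ if
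  there are natural maps
  \begin{equation*}
    H_\mu(r,\kappa)\to M(r,\kappa-\delta)\quad\text{and}\quad M(r,\kappa)\to H_\mu(cr,\kappa-\delta)
  \end{equation*}
  whose two composites are structure maps. An \deff{estimator} for $\cC$ sees
  the distances among $N$ independent samples from $\mu$. For all $X\in\cC$ and
  all $\mu$, it must return a $(c,\delta)$-estimate with probability at least
  $2/3$.
\end{definition}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in \cref{thm:samples}]
  Let $Y\in\cC$ be a $c$-octahedron with $j$ pairs at scale $r$. Give $Y$ and
  each of its transversals the uniform measure. Consider the structure map
  \begin{equation*}
    f\colon M(r,1-\delta)\to M(cr,1-3\delta)
  \end{equation*}
  of an estimate $M$. For $Y$, the map $f$ factors through $H_\mu(cr,1-2\delta)$.
  This is zero, because sets of diameter at most $cr$ have mass at most $1/2$.
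  For a transversal, the non-zero map $H_\mu(r,1)\to H_\mu(c^2r,1-4\delta)$
  factors through $f$, so $f\neq 0$.

  An estimator therefore distinguishes a sample from $Y$ and a sample from a
  uniformly random transversal, with advantage $1/3$. The two samples have the
  same law when no pair is drawn twice. Hence $\binom N2/j\geq 1/3$, and
  $N\geq\sqrt{2j/3}$.
\end{proof}

\subsection{Removing far pairs}

From now on, $t\geq 1$ is finite and $t_c(X)\leq t$. We replace subsets by
functions $g\in[0,1]^X$. For a probability measure $\nu$ on $X$, write $\nu(g)$
for the integral of $g$, and set $\Lambda\coloneqq(16t/\delta)^2$ and
\begin{equation*}
  Q^\nu_r(g)\coloneqq\sum_{\partial(x,y)>r}g(x)g(y)\nu(x)\nu(y),\qquad
  \dep^\nu_r(g)\coloneqq\nu(g)-\Lambda Q^\nu_r(g).
\end{equation*}
We use two bifiltrations of the cube $[0,1]^X$:
\begin{align*}
  F(r,\kappa)&\coloneqq\{g\mid\diam\supp g\leq r\text{ and }\mu(g)\geq\kappa\},\\
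  G_\nu(r,\kappa)&\coloneqq\{g\mid\dep^\nu_r(g)\geq\kappa\}.
\end{align*}
Note that $F(r,\kappa)\subset G_\mu(r,\kappa)$.

The homology of $F$ is $H_\mu$. Indeed, $F(r,\kappa)$ is covered by the closed
convex sets $\{g\mid\supp g\subset T,\ \mu(g)\geq\kappa\}$, where $T$ runs over
the family $\cT(r)$ of all sets of diameter at most $r$. The nerve of this cover
is $K(r,\kappa)$. A finite union of closed convex sets is homotopy equivalent to
its nerve, naturally under inclusions of covers~\cite[Theorem 3.9]{BKRR}, and
\cref{lem:nerve} applies.

We need an elementary \deff{selection principle}. Suppose that to each point $g$
of a metric space we assign a non-empty convex set $C(g)\subset[0,1]^X$, and
that $\{g\mid u\in C(g)\}$ is open for each $u$. Then there is a continuous map
with $u(g)\in C(g)$. It is obtained by averaging with a partition of unity
subordinate to these open sets.

\begin{lemma}\label{lem:cleaning}
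  On $\{g\mid Q^\mu_r(g)\leq 1/\Lambda\}$ there is a continuous map $h_r$ to
  $[0,1]^X$ with
  \begin{equation*}
    h_r(g)\leq g,\qquad\diam\supp h_r(g)\leq cr,\qquad\mu(g-h_r(g))\leq\delta/4.
  \end{equation*}
\end{lemma}
\begin{proof}
  Call $u\in[0,1]^X$ a \deff{cover} if $u(x)+u(y)\geq 1$ for all far pairs. Let
  $w$ be the minimum of $\mu(ug)$ over all covers. By linear programming duality,
  there are weights $w_e\geq 0$ on the far pairs with
  \begin{equation*}
    \sum_e w_e=w\quad\text{and}\quad\sum_{e\ni x}w_e\leq g(x)\mu(x)\text{ for all }x.
  \end{equation*}
  If $w>0$, draw $t+1$ far pairs $e_0,\dots,e_t$ independently, with
  probabilities $w_e/w$. For $i\neq j$, the expected number of
  $(x,y)\in e_i\times e_j$ with $\partial(x,y)>r$ is at most $Q^\mu_r(g)/w^2$.
  The pairs never form a $c$-octahedron at scale $r$, so
  $\binom{t+1}{2}Q^\mu_r(g)/w^2\geq 1$. Therefore
  $w\leq t/\sqrt\Lambda=\delta/16$.

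  By the selection principle there is a cover $u=u(g)$, continuous in $g$, with
  $\mu(ug)<\delta/8$. Set $h_r(g)\coloneqq g\cdot\max(1-2u,0)$. Its support lies
  in $\{u<1/2\}$, which has no far pair, and $g-h_r(g)\leq 2ug$.
\end{proof}

\begin{lemma}\label{lem:interleave}
  The maps $h_r\colon G_\mu(r,\kappa)\to F(cr,\kappa-\delta/2)$ are natural up
  to homotopy. Their composites with the inclusion $F\subset G_\mu$, in either
  order, are homotopic to inclusions.
\end{lemma}
\begin{proof}
  If $g\in G_\mu(r,\kappa)$ and $\kappa>0$, then $Q^\mu_r(g)\leq 1/\Lambda$ and
  $\mu(g)\geq\kappa$. So the map is defined, and it does not depend on $\kappa$.

  Let $r\leq r'$. The pointwise minimum of $h_r(g)$ and $h_{r'}(g)$ has mass at
  least $\mu(g)-\delta/2$. The segments that join it to $h_r(g)$ and to
  $h_{r'}(g)$ lie in $F(cr',\kappa-\delta/2)$. This proves naturality.

  For the composites, we move along the segment from $g$ to $h_r(g)$. Its points
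  $g'$ satisfy $g'\leq g$ and $\mu(g')\geq\mu(g)-\delta/4$. Hence they stay in
  $F(cr,\kappa-\delta/2)$ if $g\in F(r,\kappa)$. They stay in
  $G_\mu(cr,\kappa-\delta/2)$ if $g\in G_\mu(r,\kappa)$, because
  $Q^\mu_{cr}(g')\leq Q^\mu_r(g)$.
\end{proof}

\subsection{Passing to the sample}

Let $\hat\mu$ be the empirical measure of $N$ samples from $\mu$. The \deff{cut
  norm} of a symmetric function $E\colon X^2\to\R$ is
\begin{equation*}
  \norm{E}_\nu\coloneqq\max_{A,B\subset X}\Bigl|\sum_{x\in A,\,y\in B}E(x,y)\nu(x)\nu(y)\Bigr|.
\end{equation*}
It bounds $\bigl|\sum E(x,y)g(x)g(y)\nu(x)\nu(y)\bigr|$ for all $g\in[0,1]^X$.
The sampling lemma for kernels~\cite[Lemma 10.6]{Lovasz} gives an absolute
constant $C$ such that
\begin{equation}\label{eq:sampling}
  \norm{E}_{\hat\mu}\leq\norm{E}_\mu+CN^{-1/4}\max\abs{E}
\end{equation}
with probability at least $1-Ce^{-\sqrt N/C}$.

\begin{lemma}\label{lem:transfer}
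  For some $N=(t/\delta)^{O(1)}$, the following holds with probability at least
  $2/3$. There are natural maps
  \begin{equation*}
    \phi\colon G_\mu(r,\kappa)\to G_{\hat\mu}(r,\kappa-\delta/2),\qquad
    \phi'\colon G_{\hat\mu}(r,\kappa)\to G_\mu(r,\kappa-\delta/2),
  \end{equation*}
  whose two composites are homotopic to inclusions.
\end{lemma}
\begin{proof}
  Set $\eta\coloneqq\delta/(28\Lambda)$. We show that the functions $\dep_r$
  depend, up to a small error, on few linear functionals of $g$.

  Let $W_r$ be the indicator function of $\{\partial>r\}\subset X^2$. These
  functions form a finite chain. Group them by the integer part of
  $\norm{W_r}_\mu/\eta$, and let $W_i^-\leq W_i^+$ be the extreme members of
  group $i$. There are at most $1/\eta+1$ groups, and
  $\norm{W_i^+-W_i^-}_\mu\leq\eta$.

  Decompose $W_i^-$ as in~\cite{FK}. Start with $E_i=W_i^-$. As long as
  $\norm{E_i}_\mu>\eta$, take sets $A,B$ attaining the norm and subtract
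  $\pm\frac\eta2(1_{A\times B}+1_{B\times A})$, with the sign of the sum. Each
  step lowers the squared norm of $E_i$ in $L^2(\mu\otimes\mu)$ by at least
  $\eta^2$. So there are at most $\eta^{-2}$ steps, and at the end
  $\norm{E_i}_\mu\leq\eta$ and $\max\abs{E_i}\leq 1+1/\eta$.

  Let $v\colon X\to\{0,1\}^D$ list the indicator functions of $X$ and of all the
  sets $A$ and $B$ used, so that $D=O(\eta^{-3})$. Define the linear map
  $\Phi_\nu(g)\coloneqq\nu(gv)\in[0,1]^D$. For every $\nu$, the quadratic form of
  $W_i^--E_i$ at $g$ equals $q_i(\Phi_\nu g)$, where $q_i(z)$ is a sum of at most
  $\eta^{-2}$ terms $\pm\eta z_Az_B$. Thus $q_i$ is $(2/\eta)$-Lipschitz on
  $[0,1]^D$ for the $\ell^\infty$ norm.

  For $N=\eta^{-O(1)}$, the following hold with probability at least $2/3$:
  \begin{enumerate}[(a)]
    \item $\norm{E_i}_{\hat\mu}\leq 2\eta$ and
          $\norm{W_i^+-W_i^-}_{\hat\mu}\leq 2\eta$ for all $i$;
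    \item the convex sets $\Phi_\mu([0,1]^X)$ and $\Phi_{\hat\mu}([0,1]^X)$ are at
          $\ell^\infty$ Hausdorff distance less than $\eta^2$.
  \end{enumerate}
  Part (a) follows from \eqref{eq:sampling} and a union bound. For (b), we
  compare support functions on the unit ball of $\ell^1$. The support function
  of $\Phi_\nu([0,1]^X)$ at $a$ is $\nu(\max(\langle a,v\rangle,0))$. The
  integrand lies in $[0,1]$ and is $1$-Lipschitz in $a$. So it suffices to apply
  Hoeffding's inequality at each point of an $(\eta^2/4)$-net of the ball, which
  has $\eta^{-O(D)}$ points.

  By (a), if $W_r$ is in group $i$ and $\nu\in\{\mu,\hat\mu\}$, then
  $\abs{Q^\nu_r(g)-q_i(\Phi_\nu g)}\leq 4\eta$. Consequently, for
  $\nu,\nu'\in\{\mu,\hat\mu\}$ and all $r$,
  \begin{equation}\label{eq:depth}
    \norm{\Phi_\nu g-\Phi_{\nu'}g'}_\infty\leq 2\eta^2
    \ \Longrightarrow\
    \abs{\dep^\nu_r(g)-\dep^{\nu'}_r(g')}\leq 2\eta^2+12\Lambda\eta\leq\frac\delta2.
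  \end{equation}
  By (b) and the selection principle, there are continuous self-maps $\phi$ and
  $\phi'$ of $[0,1]^X$ with
  \begin{equation*}
    \norm{\Phi_{\hat\mu}\phi(g)-\Phi_\mu g}_\infty<\eta^2\quad\text{and}\quad
    \norm{\Phi_\mu\phi'(g)-\Phi_{\hat\mu}g}_\infty<\eta^2.
  \end{equation*}
  They do not depend on $r$ or $\kappa$, and by \eqref{eq:depth} they restrict
  to the required maps. Along the segment from $g$ to $\phi'\phi(g)$, the value
  of $\Phi_\mu$ stays within $2\eta^2$ of $\Phi_\mu g$. By \eqref{eq:depth} these
  segments give a homotopy to the inclusion. The other composite is symmetric.
\end{proof}

\begin{proof}[Proof of the upper bound in \cref{thm:samples}]
  The estimator returns the homology of $G_{\hat\mu}$. This depends only on the
  sample, because the coordinates outside the sample contribute a cube as a
  factor. Composing the interleavings of \cref{lem:interleave,lem:transfer} shows
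  that it is a $(c,\delta)$-estimate.
\end{proof}

\section{Networks and normed spaces}\label{sec:examples}

By \cref{thm:size}, it suffices for \cref{cor:examples} to find the thresholds,
check tameness, and rule out linear size for planar graphs.

\subsection{Minor-free graphs}

\begin{proposition}
  Fix $h$. The finite subsets of edge-weighted $K_h$-minor-free graphs, with the
  shortest path metric, form a tame class of threshold $1$.
\end{proposition}
\begin{proof}
  Bourneuf and Pilipczuk~\cite{BP} proved that in these graphs there is a bound,
  depending only on $h$ and $\gamma>0$, on the length of any sequence of pairs
  $(x_i,y_i)$ with
  \begin{equation*}
    \partial(x_i,y_i)>(1+\gamma)r\quad\text{and}\quad\partial(x_j,y_i)\leq r\text{ for }j<i.
  \end{equation*}
  A $(1+\gamma)$-octahedron is such a sequence. A $\gamma$-shattered set
  $A=\{x_1,\dots,x_v\}$ also gives one: take for $y_i$ the point that
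  corresponds to $A\setminus\{x_i\}$.
\end{proof}

\begin{proposition}
  For every $j\geq 2$, some planar graph has a subset of $3j$ points whose
  $c$-approximations, for $c<3/2$, all have at least $(j-1)^2$ triangles.
\end{proposition}
\begin{proof}
  Join two vertices by $2j$ internally disjoint paths of length $6$. On the first
  $j$ paths take the points $x_i$ and $y_i$ at positions $1$ and $5$. On the
  others take the midpoints $z_i$. The distances $\partial(x_i,y_l)$ and
  $\partial(z_i,z_l)$ with $i\neq l$ equal $6$, and all other distances are at
  most $4$.

  So for $4\leq r<6$ the Rips complex does not depend on $r$. It is the join of
  two complexes: two simplices connected by $j$ disjoint edges, and $j$ isolated
  points. Its second Betti number is $(j-1)^2$. Since $\SR(r,1)$ is its
  barycentric subdivision, $H_2M(4,1)$ has at least this dimension for every
  $c$-approximation $M$.
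\end{proof}

\subsection{The spaces \texorpdfstring{$L_p$}{Lp}}

\begin{proposition}
  For $1\leq p<\infty$, the finite subsets of $L_p$ form a tame class of
  threshold $\theta_p\coloneqq 2^{\max(1/p,\,1-1/p)}$.
\end{proposition}
\begin{proof}
  The pairs $\pm e_i$ in $\ell^p$ have distance $2$, and points of different
  pairs have distance $2^{1/p}$. For independent random signs $\pm\xi_i$, the two
  distances are $2$ and $2^{1-1/p}$. So there are arbitrarily large
  $c$-octahedra for every $c<\theta_p$.

  Conversely, two pairs of an octahedron are the diagonals $d_1,d_2$ of a
  quadrilateral with sides $s_1,\dots,s_4\leq r$. In Hilbert space,
  $d_1^2+d_2^2\leq\sum s_i^2$. For $p\leq 2$, the metric $\norm{x-y}_p^{p/2}$
  embeds isometrically in Hilbert space~\cite{Schoenberg}, so
  $d_1^p+d_2^p\leq\sum s_i^p$. For $p\geq 2$, a quadrilateral on the real line
  satisfies
  \begin{equation*}
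    d_1^p+d_2^p\leq(d_1^2+d_2^2)^{p/2}\leq\Bigl(\sum s_i^2\Bigr)^{p/2}\leq 2^{p-2}\sum s_i^p,
  \end{equation*}
  and integration extends the outer inequality to $L_p$. In both cases
  $\min(d_1,d_2)\leq\theta_pr$. So a $\theta_p$-octahedron has at most one pair.

  Suppose that the class is not tame. After rescaling, there are a $\gamma>0$
  and arbitrarily long sequences $(x_i)$ and $(y_j)$ with
  $\norm{x_i-y_j}_p\leq 1$ for $i\leq j$ and $\norm{x_i-y_j}_p>1+\gamma$ for
  $i>j$. Their points have mutual distances at most $3$. An ultraproduct of
  $L_p$ spaces is an $L_p$ space~\cite{DK}, so there are infinite bounded
  sequences with the same inequalities, in non-strict form. But Krivine and
  Maurey~\cite{KrM} proved that, for bounded sequences in $L_p$, the two iterated
  limits of $\norm{x_i-y_j}_p$ along ultrafilters are equal. Here one is at most
  $1$ and the other is at least $1+\gamma$, a contradiction.
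\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMSW}
S.~Aiyer, Y.~Mansour, S.~Moran, H.~Shao, and T.~Waknine.
Scale-sensitive shattering: learnability and evaluability at optimal scale.
Preprint, 2026.

\bibitem{ABCH}
N.~Alon, S.~Ben-David, N.~Cesa-Bianchi, and D.~Haussler.
Scale-sensitive dimensions, uniform convergence, and learnability.
\emph{Journal of the ACM}, 44(4):615--631, 1997.

\bibitem{AHHM}
N.~Alon, S.~Hanneke, R.~Holzman, and S.~Moran.
A theory of PAC learnability of partial concept classes.
In \emph{FOCS 2021}.

\bibitem{Alonso}
\'A.~J. Alonso.
A sparse multicover bifiltration of linear size.
In \emph{SoCG 2025}. arXiv:2411.06986.

\bibitem{BY}
E.~Balas and C.~S. Yu.
On graphs with polynomially solvable maximum-weight clique problem.
\emph{Networks}, 19(2):247--253, 1989.

\bibitem{BKRR}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
A unified view on the functorial nerve theorem and its variations.
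\emph{Expositiones Mathematicae}, 41(4):125503, 2023.

\bibitem{BL}
A.~J. Blumberg and M.~Lesnick.
Stability of 2-parameter persistent homology.
\emph{Foundations of Computational Mathematics}, 24:385--427, 2024.

\bibitem{BP}
R.~Bourneuf and M.~Pilipczuk.
Bounding $\epsilon$-scatter dimension via metric sparsity.
In \emph{SODA 2025}.

\bibitem{BDK}
M.~Buchet, B.~B. Dornelas, and M.~Kerber.
Sparse higher order \v{C}ech filtrations.
\emph{Journal of the ACM}, 71(4):1--23, 2024.

\bibitem{CJS}
N.~J. Cavanna, M.~Jahanseir, and D.~R. Sheehy.
A geometric perspective on sparse filtrations.
In \emph{CCCG 2015}, pages 116--121.

\bibitem{DK}
D.~Dacunha-Castelle and J.-L. Krivine.
Applications des ultraproduits \`a l'\'etude des espaces et des alg\`ebres de Banach.
\emph{Studia Mathematica}, 41:315--334, 1972.

\bibitem{FHT}
M.~Farber, M.~Hujter, and Zs.~Tuza.
An upper bound on the number of cliques in a graph.
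\emph{Networks}, 23(3):207--210, 1993.

\bibitem{FK}
A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications.
\emph{Combinatorica}, 19(2):175--220, 1999.

\bibitem{GHS}
A.~Gy\'arf\'as, A.~Hubenko, and J.~Solymosi.
Large cliques in $C_4$-free graphs.
\emph{Combinatorica}, 22(2):269--274, 2002.

\bibitem{HKS}
S.~Hanneke, A.~Kontorovich, and M.~Sadigurschi.
Sample compression for real-valued learners.
In \emph{ALT 2019}.

\bibitem{HS}
N.~Hellmer and J.~Spali\'nski.
Density sensitive bifiltered Dowker complexes via total weight.
arXiv:2405.15592, 2024.

\bibitem{KM}
B.~Kolbe and T.~Mayr.
Persistence meets resistance: doubling down on hardness.
arXiv:2608.27269, 2026.

\bibitem{KrM}
J.-L. Krivine and B.~Maurey.
Espaces de Banach stables.
\emph{Israel Journal of Mathematics}, 39(4):273--295, 1981.

\bibitem{LMnerve}
M.~Lesnick and K.~McCabe.
Nerve models of subdivision bifiltrations.
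arXiv:2406.07679, 2024.

\bibitem{LMdoubling}
M.~Lesnick and K.~McCabe.
Sparse approximation of the subdivision-Rips bifiltration for doubling metrics.
arXiv:2408.16716, 2024.

\bibitem{Lovasz}
L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

\bibitem{McCabe}
K.~McCabe.
Lower bounds for approximating the Vietoris--Rips filtration.
arXiv:2607.06524, 2026.

\bibitem{MY}
S.~Moran and A.~Yehudayoff.
Sample compression schemes for VC classes.
\emph{Journal of the ACM}, 63(3):21, 2016.

\bibitem{Quillen}
D.~Quillen.
Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\emph{Advances in Mathematics}, 28(2):101--128, 1978.

\bibitem{Schoenberg}
I.~J. Schoenberg.
Metric spaces and positive definite functions.
\emph{Transactions of the American Mathematical Society}, 44(3):522--536, 1938.

\bibitem{SheehyNerve}
D.~R. Sheehy.
A multicover nerve for geometric inference.
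In \emph{CCCG 2012}.

\bibitem{SheehyLinear}
D.~R. Sheehy.
Linear-size approximations to the Vietoris--Rips filtration.
\emph{Discrete \& Computational Geometry}, 49(4):778--796, 2013.

\end{thebibliography}

\end{document}
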